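\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{{\rm i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\title{Inverse random source scattering with attenuation:\\
one realization and a discrete set of receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the recovery of a microlocally isotropic Gaussian source for the Helmholtz equation with attenuation in two and three dimensions. The data are the amplitudes of the field radiated by one realization, on an arbitrarily narrow band of wavenumbers. Three results are proved. First, attenuation restores the lost phase. In a homogeneous absorbing medium, the amplitude at one receiver determines the field there up to sign, the attenuation coefficient, and the order of the source, which may be any real number. Second, in such a medium, receivers in general position determine the micro-correlation strength if and only if there are infinitely many of them. In the plane, all sets of receivers that determine the strength are characterized. Third, in a smooth inhomogeneous absorbing medium, with no condition on the rays, the amplitudes on any open set determine the realization up to sign, and hence the strength. Here we require that the attenuation be proportional to the refractive index or that the covariance be nondegenerate. The proofs combine analytic continuation in the wavenumber, a strong law for frequency averages, and the moment polynomials of spherical means.
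\end{abstract}

\section{Introduction}

Inverse source scattering asks for the cause of a wave that is observed at some distance from where it is produced. When the source fluctuates on fine scales, one models it by a random field and seeks its statistics \cite{D79}. The available data are often scarce. The experiment may not be repeatable, the detectors may record no phase, and they may sit at isolated points.

We study the equation
\begin{equation}\label{eq:model}
\Delta u+(k^2n+\ii k\sigma)u=f\quad\text{in }\R^d,\qquad d=2,3,
\end{equation}
with wavenumber $k>0$, refractive index $n$, and attenuation coefficient $\sigma$. The medium is called homogeneous if $n=1$ and $\sigma\ge0$ is constant. The source $f$ is a Gaussian field whose covariance is a pseudo-differential operator with principal symbol $\mu(x)|\xi|^{-2s}$. We call $s$ its order and $\mu$ its strength.

Sources driven by white noise were recovered from statistics of the field in \cite{BCL16}. Microlocally isotropic fields were used for random potentials in \cite{LPS08,CHL19} and for random sources in \cite{LHL}. In these papers an average over the wavenumber replaces the expectation. Attenuation was included by Li and Wang \cite{LW21}; see \cite{LW1d} for one dimension. For a homogeneous medium and $s\in[0,\frac d2+1)$, they proved that $\mu$ is determined by
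\begin{equation}\label{eq:T}
\lim_{k\to\infty}k^{2s+3-d}\,\E|u(x;k)|^2
=c_d\int\frac{e^{-\sigma|x-y|}}{|x-y|^{d-1}}\,\mu(y)\,dy,
\qquad c_2=\frac1{8\pi},\quad c_3=\frac1{16\pi^2},
\end{equation}
for $x$ in an open set away from the source. They replaced the expectation by one realization only for $\sigma=0$, and they left inhomogeneous media as an open problem. The later single-realization results \cite{LLM,LLW22,LL26} use phased far-field patterns in lossless media. The stability results \cite{LL23,WXZ,MH26,QXZ}, some of which allow an inhomogeneous medium, use phased correlations over an ensemble. For phaseless data, the phase is usually restored by adding known reference sources \cite{ZGLL,JLZ,CLSWZ}.

Here we use only $|u(x;k)|$ for one realization, with $k$ in a fixed band and no reference source. The order $s$ is an arbitrary unknown real number. The contributions are the following.
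\begin{enumerate}
\item In a homogeneous medium, one receiver determines $\sigma$ and $s$. If $\sigma>0$, it also determines the complex field at that receiver up to sign (Theorem \ref{tm:one}).
\item In a homogeneous medium, no finite set of receivers determines $\mu$ (Theorem \ref{tm:finite}). In the plane, every infinite set does, apart from an obvious mirror ambiguity (Theorem \ref{tm:2d}). In space, for $\sigma>0$, every set that is not covered by finitely many planes does (Theorem \ref{tm:3d}). Thus the open set in \cite{LW21} can be replaced by any infinite sequence of points in general position, and this is sharp (Corollary \ref{co:gp}).
\item In an inhomogeneous absorbing medium, which may have caustics and trapped rays, any open set of receivers determines the realization up to sign, and hence $s$ and $\mu$ (Theorem \ref{tm:inh}). This holds for all sources if $\sigma/n$ is constant. For arbitrary $\sigma/n$ it holds for nondegenerate sources, which include the fractional Gaussian sources of \cite{LW21}.
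\end{enumerate}
The remaining cases are listed in Section \ref{sec:conc}. In particular, for $d=3$ and $\sigma=0$ we still need an open set of receivers.

Several ingredients come from earlier work. Averaging over the wavenumber goes back to \cite{LPS08}. Blaschke products are a standard tool for phaseless problems; see, e.g., \cite{K16}. Functions of Hardy class are determined by their moduli on two parallel lines \cite{MW15,CP24}, and we adapt the periodicity argument behind this fact. The new point is that attenuation supplies the second line. The moment polynomials are due to Lin and Pinkus and to Agranovsky and Quinto \cite{AQ96}. The obstruction that a cuspidal edge poses to a harmonic polynomial was used by Agranovsky \cite{A15}.

Section \ref{sec:source} describes the sources and proves the strong law. Section \ref{sec:direct} treats the direct problem and its continuation in the wavenumber. The uniqueness and nonuniqueness theorems are proved in Section \ref{sec:inverse}, and Section \ref{sec:conc} collects open questions.

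\section{Random source}\label{sec:source}

This section fixes the class of sources and proves the limit theorem on which the recovery of $\mu$ rests. Let $\D\subset\R^d$ be a nonempty bounded open set, and let $\mathcal E'(\D)$ be the space of real distributions with compact support in $\D$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\dot W$ is real white noise.

\begin{assumption}\label{as:f}
The source $f$ is a real centered Gaussian generalized random field, supported in a fixed compact set $K\subset\D$. Its covariance operator, defined by $\langle Q\varphi,\psi\rangle=\E[\langle f,\varphi\rangle\langle f,\psi\rangle]$, is a classical pseudo-differential operator of order $-2s$, $s\in\R$. The principal symbol is $\mu(x)|\xi|^{-2s}$, where $0\le\mu\in C_0^\infty(\D)$ and $\mu\not\equiv0$.
\end{assumption}

Such a source is called \emph{admissible}. It is called \emph{nondegenerate} if one can take $K=\supp\mu$ and if $\langle Q\varphi,\varphi\rangle>0$ for every real smooth $\varphi$ with $\varphi|_K\not\equiv0$. Taking real and imaginary parts, we then have
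\begin{equation}\label{eq:nd}
\langle f,\varphi\rangle\ne0\quad\text{a.s., for each complex smooth $\varphi$ with }\varphi|_K\not\equiv0 .
\end{equation}
Let $a\in C_0^\infty(\D)$ be real and nonzero. The sources $a(1-\Delta)^{-s/2}\dot W$ for $s\in\R$, $a(-\Delta)^{-s/2}\dot W$ for $0\le s<\frac d2$, and $a$ times a fractional Brownian field are all nondegenerate, as their spectral representations show. Nondegeneracy is used only in Section \ref{sec:inh}.

\subsection{Frequency averages}

A \emph{wave train} is a family $\varphi_k=b_ke^{\ii k\psi}$, $k\ge1$, with the following properties. The $b_k$ are supported in a fixed compact set, are bounded in $C^\infty$, and converge in $C^\infty$ to an amplitude $b$ as $k\to\infty$. The phase $\psi$ is real and smooth near this set, and $|\nabla\psi|=1$. Cutoffs equal to one near $\overline\D$ are omitted from the notation.

\begin{lemma}\label{lm:lln}
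Let $f$ be admissible, let $\varphi_k,\tilde\varphi_k$ be wave trains, and put $k_j=2^j$. Almost surely,
\begin{equation}\label{eq:lln}
\lim_{N\to\infty}\frac1N\sum_{j=1}^Nk_j^{2s}\langle f,\varphi_{k_j}\rangle\overline{\langle f,\tilde\varphi_{k_j}\rangle}
=\begin{cases}\int\mu\, b\,\overline{\tilde b}\,dy&\text{if }\psi=\tilde\psi,\\[2pt]
0&\text{if }\nabla\psi\ne\nabla\tilde\psi\text{ a.e.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\varphi_k\|_{H^m}\le C_mk^m$ for every real $m$. For $m<0$ this holds because, by nonstationary phase, $\hat\varphi_k$ is $O(k^{-\infty})$ on $|\xi|\le k/2$. The kernel of $Q$ has compact support, so $Q:H^m\to H^{m+2s}$ is bounded. The expansion for the action of $Q$ on an oscillating function \cite[\S18]{S01} gives
\[
Q\varphi_k=k^{-2s}\mu be^{\ii k\psi}+o(k^{-2s})\quad\text{in }L^2 .
\]
Put $X_j=k_j^s\langle f,\varphi_{k_j}\rangle$, $Y_j=k_j^s\langle f,\tilde\varphi_{k_j}\rangle$, and $Z_j=X_j\overline{Y_j}$. Then
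\begin{equation}\label{eq:mean}
\E Z_j=\int\mu\, b\,\overline{\tilde b}\,e^{\ii k_j(\psi-\tilde\psi)}dy+o(1).
\end{equation}
This tends to the right side of \eqref{eq:lln}. In the second case we use the Riemann--Lebesgue lemma, since the image of Lebesgue measure under $\psi-\tilde\psi$ is absolutely continuous.

For $l\ge j$,
\[
|\E X_jY_l|\le(k_jk_l)^s\|Q\varphi_{k_j}\|_{H^{s+1}}\|\tilde\varphi_{k_l}\|_{H^{-s-1}}\le C2^{j-l}.
\]
The same bound holds with either factor replaced by the other variable or by a complex conjugate. By Wick's formula, $|{\rm Cov}(Z_j,Z_l)|\le C4^{-|j-l|}$. Hence a sum of $L$ consecutive $Z_j$ has variance at most $CL$. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{eq:lln} along $N=L^2$. The partial sums of $Z_j-\E Z_j$ between $L^2$ and $(L+1)^2$ have variances that add up to $O(L^2)$. So their maximum is $o(L^2)$ a.s., and \eqref{eq:lln} follows.
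\end{proof}

\begin{remark}\label{rm:order}
Let $f_1,f_2$ be realizations of two admissible sources, each satisfying \eqref{eq:lln} for $\tilde\varphi_k=\varphi_k$, where $b$ has no zeros in $\D$. If $|\langle f_1,\varphi_k\rangle|=|\langle f_2,\varphi_k\rangle|$ for all $k\ge1$, then $s_1=s_2$. Indeed, \eqref{eq:lln} gives $k_j^{2s_2}|\langle f_2,\varphi_{k_j}\rangle|^2=O(j)$. If $s_1<s_2$, the limit for $f_1$ would therefore be zero, whereas it is positive.
\end{remark}

\section{Direct scattering problem}\label{sec:direct}

We now describe the field at a fixed receiver $x\notin\overline\D$ as an analytic function of $k$. All statements in this section are deterministic.

\subsection{Fundamental solution}

In a homogeneous medium put $\kappa^2=k^2+\ii k\sigma$, with $\arg\kappa\in[0,\frac\pi2)$ for $k>0$. For $f\in\mathcal E'(\D)$, the decaying solution of \eqref{eq:model} (the outgoing one if $\sigma=0$) is
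\[
u(x;k)=-\langle f,\Phi_\kappa(x,\cdot)\rangle,\qquad
\Phi_\kappa(x,y)=\begin{cases}\frac\ii4H_0^{(1)}(\kappa r),&d=2,\\[2pt]
e^{\ii\kappa r}/(4\pi r),&d=3,\end{cases}\qquad r=|x-y|.
\]
The kernel is an entire function of $\log\kappa$, and
\begin{equation}\label{eq:jump}
\Phi_{e^{\ii\pi}\kappa}-\Phi_\kappa=-\frac\ii2J_0(\kappa r)\quad(d=2),\qquad
\Phi_{e^{\ii\pi}\kappa}-\Phi_\kappa=-\frac{\ii\sin\kappa r}{2\pi r}\quad(d=3).
\end{equation}
For $g\in\mathcal E'(\D)$ define the \emph{moment polynomials}
\[
M_m[g](x)=\langle g,|x-\cdot|^{2m}\rangle,\qquad x\in\R^d,\quad m=0,1,2,\dots
\]

\begin{lemma}\label{lm:silent}
For $g\in\mathcal E'(\D)$ and $x\notin\overline\D$, the following are equivalent.
\begin{itemize}
\item[(i)] $\langle g,\Phi_\kappa(x,\cdot)\rangle=0$ for all $\kappa$.
\item[(ii)] $\langle g,\Phi_\kappa(x,\cdot)\rangle$ is unchanged when $\kappa$ is replaced by $e^{\ii\pi}\kappa$.
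\item[(iii)] $M_m[g](x)=0$ for all $m$.
\item[(iv)] $\langle g,\phi(|x-\cdot|)\rangle=0$ for all $\phi\in C^\infty(0,\infty)$.
\end{itemize}
In this case we say that $g$ is \emph{silent} at $x$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:jump} in powers of $\kappa$ shows that (ii) implies (iii). Polynomials in $r^2$ are dense in $C^\infty$ on compact subintervals of $(0,\infty)$, so (iii) implies (iv). Clearly (iv) implies (i), and (i) implies (ii).
\end{proof}

The next facts are known \cite{AQ96}. We include the short proof.

\begin{lemma}\label{lm:mom}
Let $g\in\mathcal E'(\D)$.
\begin{itemize}
\item[(i)] If $g\ne0$, then some $M_m[g]$ is a nonzero harmonic polynomial.
\item[(ii)] If $d=2$ and all $M_m[g]$ vanish on a line, then $g$ annihilates every smooth function that is even with respect to this line.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\langle g,e^{-\lambda|x-\cdot|^2}\rangle=\sum_m(-\lambda)^mM_m[g](x)/m!$. If all $M_m[g]$ vanish identically, the convolution of $g$ with a Gaussian is zero, so $g=0$. Otherwise the first nonzero one is harmonic, because $M_0$ is constant and $\Delta M_m=2m(2m+d-2)M_{m-1}$.

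For (ii), take the line $x_2=0$. Then $g$ annihilates $e^{-\lambda|y|^2+ty_1}$ for all real $\lambda,t$, and hence all $|y|^{2j}y_1^l$. These span the polynomials that are even in $y_2$, which are dense among the even smooth functions.
\end{proof}

\subsection{Well-posedness and analytic continuation}

By an \emph{absorbing medium} we mean positive functions $n,\sigma\in C^\infty(\R^d)$ such that $n=1$ and $\sigma=\sigma_0$ is constant outside a ball $B_0\supset\overline\D$. Homogeneous media with $\sigma>0$ are included. Put
\[
P(k)=\Delta+k^2n+\ii k\sigma,\qquad \kappa^2=k^2+\ii k\sigma_0,
\]
\[
\HH_+=\{\im k\ge0\}\setminus\{0\},\qquad \HH_-=\{\im k\le-1-\max(\sigma/n)\}.
\]
We use unique continuation in the following form \cite[\S17.2]{H07}. A solution of a second order elliptic equation with smooth coefficients and real principal part that vanishes on an open subset of a connected domain vanishes throughout.

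\begin{lemma}\label{lm:direct}
In an absorbing medium, $P(k):H^{m+2}\to H^m$ is invertible for all $m\in\R$ and $k\in\HH_+\cup\HH_-$. Fix $x\notin\overline\D$ and let $G(k)=P(k)^{-1}\delta_x$. For $f\in\mathcal E'(\D)$, the solution of \eqref{eq:model} satisfies $u(x;k)=\langle f,G(k)\rangle$, and the following hold.
\begin{itemize}
\item[(i)] The function $u(x;\cdot)$ is holomorphic near $\HH_+$. On $\HH_+$ it satisfies $u(x;-\bar k)=\overline{u(x;k)}$ and $|u(x;k)|\le C(|k|+|k|^{-1})^N$ for some $C,N$.
\item[(ii)] As a function with values in $C^\infty(\D)$, $G$ continues meromorphically from $\HH_+$ along every path in $\C\setminus\{0,-\ii\sigma_0\}$. The function $G|_{\HH_-}$ is one of the branches. If $\sigma/n$ is constant, then $G$ is a meromorphic function of $\log\kappa$.
\item[(iii)] Let $G^\sharp$ be the branch on $\{\im k>0\}$ reached by winding once counterclockwise around $-\ii\sigma_0$ and not around $0$. Then $G(k)$ vanishes on no open set. If $k$ is not a pole of $G^\sharp$, then $G(k)$ and $G^\sharp(k)$ are linearly independent on every open subset of $\D$.
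\item[(iv)] $G(k)+\Phi_\kappa(x,\cdot)\to0$ in $C^\infty(\D)$ as $k=\ii\tau$, $\tau\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in H^2$,
\[
\im\Big(\bar k\int\bar v\,P(k)v\Big)=\im k\,\|\nabla v\|_{L^2}^2+|k|^2\int(n\im k+\sigma)|v|^2 .
\]
On each of $\HH_\pm$ the terms on the right have one sign, and $|n\im k+\sigma|\ge c>0$. Thus $\|v\|_{L^2}\le C|k|^{-1}\|P(k)v\|_{L^2}$. The adjoint of $P(k)$ is $P(-\bar k)$, so $P(k):H^2\to L^2$ is invertible. Elliptic regularity, duality, and interpolation extend this to all $m$, with bounds that are polynomial in $|k|+|k|^{-1}$. Interior regularity gives such bounds for all derivatives of $G(k)$ on compact subsets of $\D$. The operator $P(k)$ is symmetric for the bilinear pairing, and its complex conjugate is $P(-\bar k)$. This proves the formula for $u$ and (i).

Let $q=k^2(n-1)+\ii k(\sigma-\sigma_0)$, and consider the Lippmann--Schwinger equation
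\begin{equation}\label{eq:LS}
G-\Phi_\kappa*(qG)=-\Phi_\kappa(x,\cdot)
\end{equation}
in $L^2(B_0)$. The same formula extends a solution to $\R^d$. The integral operator is compact, and it is holomorphic on the Riemann surface of $\log\kappa=\frac12\log k+\frac12\log(k+\ii\sigma_0)$. On each of $\HH_\pm$ there is a branch with $0<\arg\kappa<\pi$. For this branch, \eqref{eq:LS} is equivalent to $P(k)G=\delta_x$ with $G\in L^2(\R^d)$, so it is uniquely solvable. The analytic Fredholm theorem and interior regularity give the continuation. If $\sigma=\sigma_0n$, then $q=\kappa^2(n-1)$, so \eqref{eq:LS} depends only on $\log\kappa$. This proves (ii).

Both $G(k)$ and $G^\sharp(k)$ are locally square integrable solutions of $P(k)v=\delta_x$. By unique continuation in $\R^d\setminus\{x\}$, neither vanishes on an open set. A linear relation between them on an open set holds everywhere, and applying $P(k)$ to it gives $G=G^\sharp$. The loop replaces $\kappa$ by $e^{\ii\pi}\kappa$. Hence, outside a large ball, the nonzero spherical harmonic coefficients of $G$ decay exponentially and those of $G^\sharp$ grow exponentially. So $G=G^\sharp$ would force $G$ to vanish there, a contradiction. This proves (iii).

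For $k=\ii\tau$ we have $q=O(\tau)$ and $\Phi_\kappa=O(|\log\tau|)$ in $L^2_{\rm loc}$. The Neumann series for \eqref{eq:LS} gives $G+\Phi_\kappa(x,\cdot)=O(\tau\log^2\tau)$ in $L^2(B_0)$. Interior regularity yields (iv).
\end{proof}

We also need the time domain. For $f\in\mathcal E'(\D)$, let $w$ solve
\begin{equation}\label{eq:wave}
n\partial_t^2w+\sigma\partial_tw-\Delta w=0\ \text{ in }\R^d\times\R,\qquad w|_{t=0}=0,\quad n\partial_tw|_{t=0}=-f .
\end{equation}
It grows at most exponentially in $|t|$ in some Sobolev space. Integration by parts gives
\begin{equation}\label{eq:laplace}
P(k)^{-1}f=\int_0^\infty e^{\ii kt}w\,dt\quad(\im k\gg0),\qquad
P(k)^{-1}f=-\int_{-\infty}^0e^{\ii kt}w\,dt\quad(\im k\ll0).
\end{equation}
Let $\Gamma$ be the solution of \eqref{eq:wave} with $\delta_x$ in place of $f$. For $\chi\in C_0^\infty(\R)$, the function $\Gamma_\chi=\int\Gamma(\cdot,t)\chi(t)\,dt$ is smooth. The trace $w(x,\cdot)$ is the distribution $\chi\mapsto\langle f,\Gamma_\chi\rangle$. Distances are measured in the metric $n\,dx^2$. The support of $\Gamma$ lies in $\{(y,t):{\rm dist}(x,y)\le|t|\}$. Moreover, $\Gamma$ is singular at $(y,\pm t)$ whenever a geodesic of length $t$ joins $x$ to $y$ \cite{DH72}.

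\section{Inverse scattering problem}\label{sec:inverse}

Let $S\subset\R^d\setminus\overline\D$ be a nonempty set of receivers. Let $I\subset(0,\infty)$ have an accumulation point in $(0,\infty)$; any interval will do. We compare two sources $f_1,f_2$ whose fields satisfy
\begin{equation}\label{eq:data}
|u_1(x;k)|=|u_2(x;k)|,\qquad x\in S,\quad k\in I .
\end{equation}
Since $|u_j(x;k)|^2$ is real analytic in $k>0$, this equality then holds for all $k>0$.

A statement holds for \emph{typical realizations} if each admissible source has a set of realizations of probability one such that the statement is true whenever $f_1$ and $f_2$ lie in their respective sets. The set may depend on $S$ and on the medium, but not on the other source. Nothing is assumed about the joint law of the two sources. We say that $S$ \emph{determines} $\mu$ if \eqref{eq:data} implies $\mu_1=\mu_2$ for typical realizations. There is then one rule that computes $\mu$ from the data almost surely, for every admissible source.

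Lemma \ref{lm:lln} will be applied to countably many wave trains, chosen independently of the sources. We regard its conclusions for them as part of being typical.

\subsection{One receiver}

Fix $x\notin\overline\D$ and write $u_j(k)=u_j(x;k)$. In an absorbing medium, suppose that \eqref{eq:data} holds at $x$ and that $u_1\not\equiv0$. The quotient $R=u_1/u_2$ is meromorphic near $\HH_+$. By Lemma \ref{lm:direct}(i), $|u_j(k)|^2=u_j(k)u_j(-k)$ for real $k\ne0$, so that
\begin{equation}\label{eq:R}
R(k)R(-k)=1 .
\end{equation}
This relation extends $R$ to a \emph{single-valued} meromorphic function on $\C\setminus\{0\}$. By the identity theorem,
\begin{equation}\label{eq:branches}
u_1=Ru_2\quad\text{on every branch of the continuation.}
\end{equation}

\begin{proposition}\label{pr:phase}
In an absorbing medium with $\sigma/n$ constant, let $f_1,f_2\in\mathcal E'(\D)$ satisfy \eqref{eq:data} at $x$. Then $u_1=u_2$ or $u_1=-u_2$.
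\end{proposition}

\begin{proof}
We may assume $u_1\not\equiv0$. Continue $u_1,u_2$ to a neighborhood of $k_*=-\ii\sigma_0/2$. There $\kappa^2=(k-k_*)^2+\sigma_0^2/4$, so $\log\kappa$ is invariant under $k\mapsto-k-\ii\sigma_0$. By Lemma \ref{lm:direct}(ii), so are $u_1$ and $u_2$, and by \eqref{eq:branches} so is $R$. The identity theorem and \eqref{eq:R} give
\[
R(k)=R(-k-\ii\sigma_0)=1/R(k+\ii\sigma_0),\qquad\text{hence}\qquad R(k+2\ii\sigma_0)=R(k)\quad(\im k>0).
\]
Choose $k_0$ with $\im k_0>0$ such that $c=R(k_0)$ is finite. By Lemma \ref{lm:direct}(i), the function $k^N(k+\ii)^{-2N}(u_1-cu_2)$ is bounded and holomorphic in the upper half-plane. It vanishes at $z_l=k_0+2\ii l\sigma_0$ for all $l\ge0$. Since $\sum_l\im z_l/(1+|z_l|^2)=\infty$, the Blaschke condition fails, and the function is zero. Thus $R=c$, and $c^2=1$ by \eqref{eq:R}.
\end{proof}

\begin{theorem}\label{tm:one}
Let $f_1,f_2\in\mathcal E'(\D)$ radiate in homogeneous media with coefficients $\sigma_1,\sigma_2\ge0$, and let \eqref{eq:data} hold at one receiver $x$.
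\begin{itemize}
\item[(i)] If $f_1$ is not silent at $x$, then $\sigma_1=\sigma_2$.
\item[(ii)] If $\sigma_1=\sigma_2=\sigma$ and $(d,\sigma)\ne(3,0)$, then $f_1-\epsilon f_2$ is silent at $x$ for some $\epsilon\in\{1,-1\}$.
\item[(iii)] For typical realizations of admissible sources, $\sigma_1=\sigma_2$ and $s_1=s_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Neither source is silent, since the amplitudes agree. By symmetry, suppose that $\sigma_1>\sigma_2$. For $k>0$ we have
\[
u_1(k)\overline{u_1(\bar k)}=u_2(k)\overline{u_2(\bar k)} .
\]
The factor $u_j(k)$ can branch only at $0$ and $-\ii\sigma_j$, and $\overline{u_j(\bar k)}$ only at $0$ and $\ii\sigma_j$. Continue the identity through the right half-plane to a small disc around $-\ii\sigma_1$. Three of the four factors are holomorphic in this disc and not identically zero. So $u_1$ is unchanged by a loop around $-\ii\sigma_1$. This loop replaces $\kappa$ by $e^{\ii\pi}\kappa$, and Lemma \ref{lm:silent} shows that $f_1$ is silent, a contradiction.

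(ii) For $\sigma>0$ this is Proposition \ref{pr:phase}. For $d=2$ and $\sigma=0$, we have $u_j=\alpha_j+\beta_j\log k$, where $\alpha_j$ is entire and $\beta_j=\frac1{2\pi}\langle f_j,J_0(k|x-\cdot|)\rangle$ is real for real $k$. Thus $|u_j|^2$ is a polynomial in $\log k$ with entire coefficients, and the coefficient of $\log^2k$ is $\beta_j^2$. Continuing repeatedly around $0$ shows that the coefficients for $j=1,2$ agree. Hence $\beta_1=\pm\beta_2$, and \eqref{eq:jump} and Lemma \ref{lm:silent} apply.

(iii) Use the wave train $\varphi_k=e^{\ii kr}/r$, where $r=|x-y|$. By Lemma \ref{lm:lln}, a typical realization is not silent at $x$, so $\sigma_1=\sigma_2$. Moreover, $|\langle f_1,\varphi_k\rangle|=|\langle f_2,\varphi_k\rangle|$ for all $k>0$. For $(d,\sigma)=(3,0)$ this is \eqref{eq:data}, and otherwise it follows from (ii). Remark \ref{rm:order} gives $s_1=s_2$.
\end{proof}

\begin{remark}\label{rm:huy}
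Part (ii) is false for $(d,\sigma)=(3,0)$. If $\int_{|y-x|=r}f_j\,dS=r\,h(r-r_j)$, then $u_1$ and $u_2$ differ by the factor $e^{\ii k(r_1-r_2)}$.
\end{remark}

In Sections \ref{sec:finite}--\ref{sec:3d} the medium is homogeneous. The wave trains used there do not depend on $\sigma$. By Theorem \ref{tm:one}(iii), we may therefore assume that both sources have the same $\sigma$ and $s$, and neither number has to be known.

\subsection{Finitely many receivers}\label{sec:finite}

We use the Feldman--H\'ajek theorem in the following form \cite[Chapter 6]{B98}. Consider two centered Gaussian sequences. Suppose that, on the Hilbert space generated by the first, the covariance of the second is ${\rm Id}+E$, where $E$ is Hilbert--Schmidt and $\|E\|<1$. Then their laws are mutually absolutely continuous.

\begin{theorem}\label{tm:finite}
Let $S$ be finite, $\sigma\ge0$, and $s\in\R$. There are two admissible sources of order $s$ with different strengths whose fields $\{u(x;k):x\in S,\ k>0\}$ have mutually absolutely continuous laws. Hence $S$ does not determine $\mu$, even if the phases are measured.
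\end{theorem}

\begin{proof}
Let $S=\{x_1,\dots,x_N\}$ and $r_i(y)=|y-x_i|$. Choose an open ball $B$ such that $\overline B\subset\D$ and $\overline B$ meets no line through two receivers.

\emph{Step 1: an invisible change of strength.} Let $\Omega_i$ be the vector field generating the rotations about $x_i$ in the first two coordinates. It is divergence free, and $\Omega_ir_i=0$. Let $\mathcal W_m$ be the real span of the operators $y^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le m$. Its dimension is $\binom{m+2d}{2d}$. A product of nonzero differential operators with polynomial coefficients is nonzero. So $\Omega_i\mathcal W_{m-2}$ has codimension $O(m^{2d-1})$ in $\mathcal W_m$. For large $m$, these $N$ subspaces contain a common operator $A\ne0$. Choose a real $\chi\in C_0^\infty(B)$ with $\nu=A\chi\ne0$. Then
\begin{equation}\label{eq:nu}
\int\nu\,\phi(r_i)\,dy=0\quad\text{for all $i$ and all }\phi .
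\end{equation}
Let $\mu_1=a^2$, where $a$ is smooth, positive in $B$, and zero elsewhere. Scale $\nu$ so that $|\nu|\le\mu_1/2$, and put $\mu_2=\mu_1+\nu$. Then $\sqrt{\mu_2}$ is smooth.

\emph{Step 2: a Hilbert--Schmidt estimate.} Let $\mathcal H=L^2(\mu_1dy)$, and let $\mathcal H_i$ be the closed subspace of functions of $r_i$. Let $p_i$ and $p_{ij}$ be the densities of $r_i$ and of $(r_i,r_j)$, $i\ne j$, under $\mu_1dy$. They are continuous and bounded, since $(r_i,r_j)$ is a submersion near $\overline B$. Moreover, $p_i>0$ on the open interval $J_i=r_i(B)$.

A point of $\overline B$ at which $r_i$ is extremal lies on the line through $x_i$ and the center of $B$. By the choice of $B$, no point is extremal for both $r_i$ and $r_j$. So $p_i(r)+p_j(r')\ge c>0$ on the support of $p_{ij}(r,r')$, and
\begin{equation}\label{eq:HS}
\int_{J_i\times J_j}\frac{p_{ij}^2}{p_ip_j}\le C\int_{J_i\times J_j}p_{ij}\Big(\frac1{p_i}+\frac1{p_j}\Big)=C(|J_i|+|J_j|)<\infty .
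\end{equation}

Define $T:\bigoplus_i\mathcal H_i\to\mathcal H$ by summation. By \eqref{eq:HS}, $T^*T$ is the identity plus a Hilbert--Schmidt operator. Hence $T$ has closed range. The orthogonal projection $\Pi$ onto this range equals $TT'$ for some bounded $T'$.

Let $F$ be multiplication by $\nu/\mu_1$. The diagonal blocks of $T^*FT$ vanish by \eqref{eq:nu}. Its other blocks have kernels dominated by those of $T^*T$, so they are Hilbert--Schmidt. Therefore $\Pi F\Pi=T'^*(T^*FT)T'$ is Hilbert--Schmidt, and its norm is at most $\frac12$.

\emph{Step 3: the sources.} Let $\varrho$ be the kernel of $(1-\Delta)^{-s/2}$, multiplied by a radial cutoff with small support that equals one near $0$. Then $\hat\varrho-(1+|\xi|^2)^{-s/2}$ is a Schwartz function. So $f_j=\varrho*(\sqrt{\mu_j}\,\dot W)$ is admissible, with order $s$ and strength $\mu_j$. We have
\[
M_m[f_j](x_i)=\langle\sqrt{\mu_j}\,\dot W,\varrho*r_i^{2m}\rangle,\qquad \varrho*r_i^{2m}\in\mathcal H_i .
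\]
On the range of $T$, the covariances of $\sqrt{\mu_1}\,\dot W$ and $\sqrt{\mu_2}\,\dot W$ are ${\rm Id}$ and ${\rm Id}+\Pi F\Pi$. By Step 2, the two sequences $(M_m[f_j](x_i))_{m,i}$ have mutually absolutely continuous laws. By Lemma \ref{lm:silent}, they determine the fields on $S$.

Finally, the law of $f_j$ is a Radon measure on a Sobolev space. So each set of probability one contains a countable union of compact sets that has probability one. The moment sequences of such a union form a Borel set of full measure, and two sets of full measure intersect. Thus $S$ does not determine $\mu$.
\end{proof}

\subsection{Infinitely many receivers}

The Zariski closure of $S$ in $\R^d$ is a finite union of irreducible real algebraic sets. If $S$ is infinite, one of these components has positive dimension.

\begin{proposition}\label{pr:tangent}
Let $(d,\sigma)\ne(3,0)$, and let $V$ be a component of positive dimension. There is a regular analytic arc $\gamma\subset V\setminus\overline\D$, with the same affine hull as $V$, such that \eqref{eq:data} has the following consequences for typical realizations.
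\begin{itemize}
\item[(i)] For some $\epsilon\in\{1,-1\}$, all $M_m[f_1-\epsilon f_2]$ vanish on $V$.
\item[(ii)] All $M_m[\mu_1-\mu_2]$ vanish on every tangent line of $\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
We use basic facts on real algebraic sets \cite[\S\S2.8, 3.3]{BCR}. The set $S\cap V$ is Zariski dense in $V$, so it contains a nonsingular point of $V$. A small neighborhood of this point in $V$ is an analytic manifold of dimension $\dim V$ that is disjoint from $\overline\D$. It is Zariski dense in $V$, so it has the same affine hull. By polynomial interpolation in a chart onto $\R^{\dim V}$, pass an analytic curve through an affine basis chosen in this neighborhood. Let $\gamma$ be a regular subarc. By analyticity, it has the same affine hull.

By Theorem \ref{tm:one}(ii), $S\cap V=S_1\cup S_{-1}$, where $f_1-\epsilon f_2$ is silent on $S_\epsilon$. Since $V$ is irreducible, one of the two sets is Zariski dense in $V$. The $M_m$ are polynomials, so (i) follows.

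Put $r_t(y)=|y-\gamma(t)|$ and $p_t=\partial_tr_t$. For integers $j,l\ge0$ consider
\[
\varphi_k=(\ii k)^{-l}\partial_t^l\big(r_t^je^{\ii kr_t}\big),\qquad\tilde\varphi_k=e^{\ii kr_t}.
\]
These are wave trains with phase $r_t$ and amplitudes $r_t^jp_t^l$ and $1$. By (i), $f_1-\epsilon f_2$ is silent at every point of $\gamma$, so it annihilates both of them. Hence the left side of \eqref{eq:lln} is the same for $f_1$ and $f_2$. This gives
\[
\int(\mu_1-\mu_2)\,r_t^jp_t^l\,dy=0
\]
for rational $t$, and by continuity for all $t$. Since
\[
|y-\gamma(t)-v\gamma'(t)|^2=r_t^2+2v\,r_tp_t+v^2|\gamma'(t)|^2,\qquad v\in\R,
\]
we obtain (ii).
\end{proof}

\subsection{Two-dimensional case}

A star denotes the mirror image in a given line $L$.

\begin{theorem}\label{tm:2d}
Let $d=2$ and $\sigma\ge0$. The set $S$ determines $\mu$ if and only if it is infinite and is not contained in a line $L$ for which $\D\cap\D^*\ne\emptyset$.
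\end{theorem}

\begin{proof}
Finite sets are excluded by Theorem \ref{tm:finite}. If $S\subset L$ and $\D\cap\D^*\ne\emptyset$, choose an admissible source in a disc contained in $(\D\cap\D^*)\setminus L$. This source and its mirror image have different strengths and the same field on $L$. So the conditions are necessary.

Conversely, let $V$ and $\gamma$ be as in Proposition \ref{pr:tangent}, and put $\nu=\mu_1-\mu_2$. If $V$ is not a line, then $\gamma$ has a point of nonzero curvature, and its tangent lines cover an open set. All $M_m[\nu]$ then vanish identically, and $\nu=0$ by Lemma \ref{lm:mom}(i).

Now let $V=L$ be a line. By Lemma \ref{lm:mom}(ii), $\nu$ is odd with respect to $L$, and $f_1-\epsilon f_2$ annihilates all even functions. If $S\subset L$, then $\D\cap\D^*=\emptyset$, and so $\nu=0$.

Otherwise fix $x\in S\setminus L$. By Theorem \ref{tm:one}(ii), $f_1-\epsilon'f_2$ is silent at $x$ for some sign $\epsilon'$. For $b$ in a countable dense subset of $C_0^\infty(\D)$, put
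\[
\varphi_k=be^{\ii k|y-x|},\qquad\tilde\varphi_k=e^{\ii k|y-x|}.
\]
The function $\varphi_k+\varphi_k^*$ is even. Therefore
\[
\langle f_1,\varphi_k+\varphi_k^*\rangle\overline{\langle f_1,\tilde\varphi_k\rangle}
=\epsilon\epsilon'\langle f_2,\varphi_k+\varphi_k^*\rangle\overline{\langle f_2,\tilde\varphi_k\rangle}.
\]
The wave train $\varphi_k^*$ has phase $|y-x^*|$. Its gradient differs from that of $|y-x|$ off the line through $x$ and $x^*$. Both cases of Lemma \ref{lm:lln} together give $\int\mu_1b=\epsilon\epsilon'\int\mu_2b$. Thus $\mu_1=\epsilon\epsilon'\mu_2$. The strengths are nonnegative, so $\mu_1=\mu_2$.
\end{proof}

\begin{remark}
This criterion is weaker than injectivity of the circular mean transform with centers in $S$. For example, two perpendicular lines never form an injectivity set for compactly supported functions \cite{AQ96}, but they always determine $\mu$. The additional information lies in the correlations between different receivers.
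\end{remark}

\subsection{Three-dimensional case}\label{sec:3d}

\begin{theorem}\label{tm:3d}
Let $d=3$. If $\sigma>0$ and $S$ is not contained in a finite union of planes, then $S$ determines $\mu$. If $\sigma=0$, the same conclusion holds when $S$ has an interior point.
\end{theorem}

\begin{proof}
Let $\sigma>0$. Some component $V$ of the Zariski closure of $S$ lies in no plane, and it has positive dimension. The arc $\gamma$ of Proposition \ref{pr:tangent} is analytic and not planar. So it has a point where $\gamma',\gamma'',\gamma'''$ are independent. After a rigid motion and a change of parameter,
\[
\gamma(t)=\big(t,\ \alpha t^2+O(t^3),\ \beta t^3+O(t^4)\big),\qquad\alpha>0,\quad\beta\ne0 .
\]
Suppose that $\mu_1\ne\mu_2$. By Lemma \ref{lm:mom}(i) and Proposition \ref{pr:tangent}(ii), a nonzero harmonic polynomial $H$ vanishes on all tangent lines of $\gamma$. Let $H_0$ be its lowest nonzero homogeneous part, of degree $m$. Then $H_0$ is harmonic, and $H_\eta(z)=\eta^{-2m}H(\eta^2z)$ tends to $H_0$ in $C^1_{\rm loc}$ as $\eta\downarrow0$.

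Fix $X\in\R$ and $Y<0$. For bounded $\tau$, the tangent line at $t=\eta\tau$ meets the plane $x_1=\eta^2X$ at the point
\[
\eta^2\big(X,\ -\alpha\tau^2+O(\eta),\ -2\beta\eta\tau^3+O(\eta^2)\big).
\]
By the intermediate value theorem, there are $\tau_\pm(\eta)\to\pm\sqrt{-Y/\alpha}$ for which the second entry in parentheses equals $Y$. The corresponding third entries $Z_\pm$ have opposite signs for small $\eta$ and tend to zero. Thus $H_\eta(X,Y,Z_\pm)=0$. By Rolle's theorem, $\partial_3H_\eta$ vanishes between these two points. In the limit,
\[
H_0(X,Y,0)=\partial_3H_0(X,Y,0)=0\qquad(X\in\R,\ Y<0).
\]
A harmonic polynomial with zero Cauchy data on a half-plane is zero. This contradiction proves the first statement.

Let $\sigma=0$ and $\nu=\mu_1-\mu_2$. Apply Lemma \ref{lm:lln} to $e^{\ii k|x-y|}/|x-y|$, for $x$ in a countable dense subset of a ball in $S$. By continuity, $\int\nu(y)|x-y|^{-2}dy=0$ in this ball. As in \cite{LPS08,LW21}, we apply $\Delta_x$ repeatedly and obtain $\int\nu(y)|x-y|^{-2l}dy=0$ for all $l\ge1$. By the Weierstrass theorem, all $M_m[\nu]$ vanish in the ball, and hence everywhere. So $\nu=0$.
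\end{proof}

We say that $S$ is \emph{in general position} if no line ($d=2$) or plane ($d=3$) contains infinitely many of its points. Theorems \ref{tm:one}, \ref{tm:finite}, \ref{tm:2d}, and \ref{tm:3d} give the following result.

\begin{corollary}\label{co:gp}
Let the medium be homogeneous with $\sigma>0$, and let $S$ be in general position. The amplitudes of one realization on $S\times I$ almost surely determine $(\sigma,s,\mu)$ if and only if $S$ is infinite.
\end{corollary}

\begin{remark}
In Theorem \ref{tm:3d} it would not suffice to assume that infinitely many receivers lie off every plane. Let $\D$ be a ball centered at the origin, and let $S$ consist of the three coordinate axes outside $\overline\D$. Take $\mu_1=a^2$ with $a\ne0$ radial. Take $\nu=y_1y_2y_3\chi(|y|)\ne0$ smooth, small, and supported in $\{\mu_1>0\}$. Any two receivers $x,x'$ lie in a common coordinate plane, with respect to which $\nu$ is odd. Hence $\int\nu\,\phi(|y-x|)\tilde\phi(|y-x'|)\,dy=0$ for all $\phi,\tilde\phi$. The sources built from $\mu_1$ and $\mu_1+\nu$ as in Step 3 of Theorem \ref{tm:finite} therefore produce data with the same law.
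\end{remark}

\begin{remark}
The Hankel asymptotics and $\kappa=k+\ii\sigma/2+O(k^{-1})$ show that $k^{(3-d)/2}\Phi_\kappa(x,\cdot)$ is a wave train with $|b|^2=c_de^{-\sigma r}r^{1-d}$. So the computation in \eqref{eq:mean} extends \eqref{eq:T} to all real $s$. By Lemma \ref{lm:lln}, the right side of \eqref{eq:T} is also the almost sure limit of $N^{-1}\sum_{j\le N}k_j^{2s+3-d}|u(x;k_j)|^2$, for every $\sigma\ge0$.
\end{remark}

\subsection{Inhomogeneous media}\label{sec:inh}

We now fix a known absorbing medium. If $\sigma/n$ is not constant, the symmetry used in Proposition \ref{pr:phase} is lost. The second branch $G^\sharp$ and the randomness of the source take its place.

\begin{proposition}\label{pr:phase2}
Fix $x\notin\overline\D$. If typical realizations of two nondegenerate sources satisfy \eqref{eq:data} at $x$, then $u_1(x;\cdot)=\pm u_2(x;\cdot)$.
\end{proposition}

\begin{proof}
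For a nondegenerate source $f$, write $u(k)=\langle f,G(k)\rangle$ and $u^\sharp(k)=\langle f,G^\sharp(k)\rangle$. Let $t_*>0$ be the distance from $x$ to $K=\supp\mu$ in the metric $n\,dx^2$. We first show that the following hold almost surely.
\begin{itemize}
\item[(a)] If $\im k>0$ and $u(k)=0$, then $k$ is not a pole of $G^\sharp$, and $u^\sharp(k)\ne0$.
\item[(b)] $\langle f,1\rangle\ne0$ and $\langle f,|x-\cdot|^{-1}\rangle\ne0$.
\item[(c)] The trace $w(x,\cdot)$ of the solution of \eqref{eq:wave} vanishes on $(-t_*,t_*)$, and its support contains $t_*$ and $-t_*$.
\end{itemize}

Statement (b) follows from \eqref{eq:nd}. The first part of (c) is finite speed of propagation. For the second, take $y$ with $\mu(y)>0$ whose distance $t$ from $x$ is close to $t_*$. A minimizing geodesic joins $x$ to $y$, so $\Gamma$ is singular at $(y,\pm t)$. Hence every neighborhood of $\pm t_*$ supports a test function $\chi$ with $\Gamma_\chi|_K\not\equiv0$. Apply \eqref{eq:nd} to countably many such $\Gamma_\chi$.

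Statement (a) is a variant of Bulinskaya's lemma. By \eqref{eq:nd} and Lemma \ref{lm:direct}(iii), $u$ almost surely has no zero in any prescribed countable subset of the upper half-plane. This applies to the poles of $G^\sharp$. Fix a point $k_1$ that is not a pole. Choose a real multiple $\varphi$ of the real or imaginary part of $G(k_1)$ with $\langle Q\varphi,\varphi\rangle=1$. Put
\[
g=Q\varphi,\qquad\zeta=\langle f,\varphi\rangle,\qquad f'=f-\zeta g .
\]
Then $\zeta$ is a standard Gaussian variable independent of $f'$. Define $u_g,u_g^\sharp,u_{f'}$ in the same way as $u,u^\sharp$. By the choice of $\varphi$, we have $u_g(k_1)\ne0$.

The meromorphic function $\Theta=u\,u_g^\sharp-u^\sharp u_g$ depends only on $f'$. Moreover,
\[
\Theta(k_1)=\big\langle f,\ u_g^\sharp(k_1)G(k_1)-u_g(k_1)G^\sharp(k_1)\big\rangle\ne0\quad\text{a.s.},
\]
by \eqref{eq:nd} and Lemma \ref{lm:direct}(iii). So $\Theta$ has countably many zeros, and they are determined by $f'$. Any common zero $k$ of $u$ and $u^\sharp$ is among them. The zeros of $u_g$ form a fixed countable set, which the zeros of $u$ almost surely avoid. Hence $\zeta=-u_{f'}(k)/u_g(k)$. Given $f'$, this confines $\zeta$ to a countable set, which has probability zero. This proves (a).

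Now let $f_1,f_2$ satisfy (a)--(c) and \eqref{eq:data} at $x$, and let $R=u_1/u_2$. By \eqref{eq:branches}, $u_1^\sharp=Ru_2^\sharp$. A zero of $R$ with $\im k>0$ is a zero of $u_1$, so it is not a pole of $G^\sharp$. It is then also a zero of $u_1^\sharp$, which contradicts (a). Exchanging the sources excludes poles. Thus $R$ has neither zeros nor poles in $\HH_+$, and $|R|=1$ on $\R\setminus\{0\}$.

By Lemma \ref{lm:direct}(i), $R$ is a quotient of bounded holomorphic functions in the upper half-plane. In its canonical factorization \cite[Chapter II]{G07}, there is no Blaschke factor and no outer factor, and the singular measure is carried by $\{0,\infty\}$. Together with \eqref{eq:R}, this gives
\[
R(k)=\epsilon\,e^{\ii(\alpha k-\beta/k)},\qquad\alpha,\beta\in\R,\quad\epsilon=\pm1 .
\]
Let $k=\ii\tau$ with $\tau\downarrow0$. By Lemma \ref{lm:direct}(iv) and (b), $u_j$ has a finite nonzero limit if $d=3$, and $u_j/\log|\kappa|$ has one if $d=2$. So $R(\ii\tau)$ has a finite nonzero limit, and $\beta=0$.

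By \eqref{eq:branches} and Lemma \ref{lm:direct}(ii), $u_1=\epsilon e^{\ii\alpha k}u_2$ on both $\HH_+$ and $\HH_-$. By \eqref{eq:laplace}, the part of $w_1(x,\cdot)$ in $t>0$ is $\epsilon$ times that of $w_2(x,\cdot)$ translated by $\alpha$. The same holds for the parts in $t<0$. Now (c) gives
\[
t_{*,1}=t_{*,2}+\alpha,\qquad -t_{*,1}=-t_{*,2}+\alpha .
\]
Hence $\alpha=0$ and $R=\epsilon$.
\end{proof}

\begin{theorem}\label{tm:inh}
Fix an absorbing medium, and let $S$ have an interior point. Assume that $\sigma/n$ is constant or that the sources are nondegenerate. Then, for typical realizations, \eqref{eq:data} implies
\[
f_1=\pm f_2,\qquad s_1=s_2,\qquad\mu_1=\mu_2 .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{pr:phase} or Proposition \ref{pr:phase2} on a countable dense subset of a ball in $S$. For $\epsilon=\pm1$, consider the set of $x$ in this ball such that $u_1(x;k)=\epsilon u_2(x;k)$ for all $k\in\HH_+\cup\HH_-$. By Lemma \ref{lm:direct}(ii), these two sets cover the dense subset. They are closed, so they cover the ball, and one of them contains a nonempty open set $U$. By \eqref{eq:laplace}, the corresponding solution $w=w_1-\epsilon w_2$ vanishes on $U\times\R$.

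Following Robbiano \cite{R91}, we pass to an elliptic equation. Put
\[
v(x,\tau)=\int_\R e^{-(t-\ii\tau)^2}w(x,t)\,dt,\qquad\tau\in\R .
\]
The integral converges in a Sobolev space, since $w$ grows at most exponentially. Integration by parts in \eqref{eq:wave} gives
\[
n\partial_\tau^2v+\Delta v+\ii\sigma\partial_\tau v=0\quad\text{in }\R^{d+1}.
\]
So $v$ is smooth. It vanishes on $U\times\R$, and hence everywhere by unique continuation. Since $e^{-\tau^2}v$ is a Fourier transform in $t$ of $e^{-t^2}w$, we get $w=0$. Thus $f_1=\epsilon f_2$.

Remark \ref{rm:order}, applied to $e^{\ii ky_1}$, gives $s_1=s_2$. Finally, apply Lemma \ref{lm:lln} to $be^{\ii ky_1}$ and $e^{\ii ky_1}$, with $b$ in a countable dense subset of $C_0^\infty(\D)$. This gives $\mu_1=\mu_2$.
\end{proof}

\section{Conclusion}\label{sec:conc}

In an absorbing medium, the amplitude of one realization on a narrow band is enough to recover a random source of any order. In a homogeneous medium, one receiver gives the attenuation and the order. Receivers in general position give the strength exactly when there are infinitely many of them. In an inhomogeneous medium, any open set of receivers suffices under the hypotheses of Theorem \ref{tm:inh}.

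Some questions are not settled here. For $d=3$ and $\sigma=0$, phase retrieval at one receiver fails by Remark \ref{rm:huy}, and we do not know whether Corollary \ref{co:gp} remains true. In three dimensions, we have not classified the infinite sets of receivers that lie in finitely many planes. For nonconstant $\sigma/n$, we do not know whether nondegeneracy can be dropped. Finally, our proofs use analytic continuation of exact data and give no stability estimate.

\end{document}
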